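# Vanishing Sobolev distance on diffeomorphism groups by rescaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the theorem of Bauer, Bruveris, Harms and Michor on the geodesic distance of right-invariant $H^s$ metrics. For $s\le\frac12$, a radial wave of arbitrarily small length acts as $x\mapsto x/2$ on an annulus. Conjugating by $x\mapsto x/2$ shortens every path by a factor of at least two. The triangle inequality then forces the distance to vanish. The proof uses neither commutators nor the simplicity of the diffeomorphism group.

## 1. Introduction

Let $M$ be a Riemannian manifold without boundary, of dimension $n\ge1$, and let $s\ge0$. On $\mathbb R^n$ put
$$\|v\|_{H^s}^2=\int(1+|\xi|^2)^s|\hat v(\xi)|^2\,d\xi .$$
On $M$, the $H^s$ norm of a compactly supported vector field is defined by charts and a partition of unity, as in [BBHM]. We use only its standard locality property [Tr, Theorems 4.2.2 and 4.3.2]:

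**(L)** Multiplication by a fixed function in $C_c^\infty(M)$ is bounded. On fields supported in a fixed compact subset of a chart, the norm is equivalent to the Euclidean $H^s$ norm.

An *isotopy in* an open set $U$ is a smooth family $(\varphi_t)_{0\le t\le T}$ of diffeomorphisms, all supported in one compact subset of $U$, with $\varphi_0=\mathrm{id}$. Its velocity is $u_t=\dot\varphi_t\circ\varphi_t^{-1}$ and its length is $\int_0^T\|u_t\|_{H^s}\,dt$. The endpoints of isotopies in $U$ form a group $\mathrm{Diff}_0(U)$. In particular, $\mathrm{Diff}_0(M)$ is the identity component of $\mathrm{Diff}_c(M)$.

The geodesic distance $d_s(\varphi,\psi)$ is the infimum of the lengths of isotopies in $M$ ending at $\psi\varphi^{-1}$. It is right-invariant and symmetric, and it satisfies the triangle inequality. We say that it *vanishes* if it is zero on each component. To prove vanishing, it suffices to show $d_s(\mathrm{id},\varphi)=0$ for all $\varphi$ in a generating set of $\mathrm{Diff}_0(M)$.

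**Theorem A.**

1. *If $0\le s\le\frac12$, then $d_s$ vanishes.*
2. *If $s\ge1$, or if $n=1$ and $s>\frac12$, then $d_s(\varphi,\psi)>0$ whenever $\varphi\ne\psi$.*

This contains the main theorem of [BBHM]. That theorem consists of part 2, together with part 1 for $M=\mathbb R\times N$, $s<\frac12$, and for $M=S^1\times N$, $s\le\frac12$, where $N$ is compact.

### Previous results

Michor and Mumford [MM] proved vanishing for $s=0$ and positivity for $s\ge1$. After [BBHM], vanishing was proved in the following cases:

- for $s<\frac12$ on all manifolds of bounded geometry, by Bauer, Bruveris and Michor [BBM];
- for $s=\frac12$ on $\mathbb R$, by Bauer, Harms and Preston [BHP];
- for $s<1$ and $n\ge2$, by Jerrard and Maor [JM1], who went on to complete the classification for all $W^{s,p}$ metrics [JM2].

Thus the statement of Theorem A is known. The simplest vanishing proof I know of is that of [BHP], whose method is also used in [JM2]. It has four steps:

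1. Displace an open set at small cost, using a bump-function estimate that goes back to Triebel.
2. Show that left translations are Lipschitz, so that the maps at distance zero from the identity form a normal subgroup.
3. Show that this subgroup is nontrivial, by the double-commutator argument of Eliashberg–Polterovich [EP] and Shelukhin [Sh].
4. Invoke the deep theorem of Epstein, Mather and Thurston that $\mathrm{Diff}_0(M)$ is simple for connected $M$ (see [Ba]).

The proofs in [MM, BBHM, BBM, JM1] also invoke simplicity. Bauer, Kolev and Preston [BKP] noted that it can be avoided on the circle for $s<\frac12$, and asked for a direct proof at $s=\frac12$.

### What is new

The contribution is the proof of part 1. Steps 2 and 3 disappear. The simplicity theorem is replaced by the triangle inequality and a partition of unity. The quoted estimate in step 1 is replaced by a short weak-convergence argument. One construction handles every manifold and every $s\le\frac12$, including the endpoint.

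The new observation is that an *exact dilation* of an annulus can be achieved at arbitrarily small cost (Lemma 2), and that this alone implies vanishing. The tools have precedents:

- Bauer and Maor [BM] used conjugation and rescaling, as in Lemma 1, to bound diameters.
- Compression waves come from [MM].
- Averaging rescaled bumps, and tuning the amplitude of a wave, both appear in [BBHM].
- Lemma 3 is the classical fragmentation lemma (see [Ba]).
- The positivity argument is a variant of [MM, Theorem 5.7].

We prove everything we need from this list. Sections 2 and 3 form the complete proof of Theorem A. Section 4 is a supplement, showing that the same method gives the $H^s$ theorem of Jerrard and Maor.

## 2. Vanishing

We first work in $\mathbb R^n$, with $0\le s\le n/2$. Put
$$B=\{|x|<2\},\qquad A=\{0<|x|<1\}.$$
For $\varphi\in\mathrm{Diff}_0(B)$, let $\ell(\varphi)<\infty$ be the infimum of the lengths of isotopies in $B$ ending at $\varphi$. Concatenating and reversing paths gives
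$$\ell(\varphi\psi)\le\ell(\varphi)+\ell(\psi),\qquad \ell(\varphi^{-1})=\ell(\varphi).$$

We use two inequalities:
$$\|a\,v(\cdot/a)\|_{H^s}\le a\,\|v\|_{H^s}\qquad(0<a\le1),\tag{1}$$
$$\|v\|_{H^s}\le\|v\|_{L^2}^{1-s}\,\|v\|_{H^1}^{s}\qquad(s\le1).\tag{2}$$
For (1), the square of the left side equals $a^{n+2}\int(1+|\xi|^2/a^2)^s|\hat v|^2\,d\xi$. This is at most $a^{n+2-2s}\|v\|_{H^s}^2$, and $n-2s\ge0$. Inequality (2) is Hölder's inequality on the Fourier side.

**Lemma 1.** *If $\varphi,h\in\mathrm{Diff}_0(B)$ and $h(x)=x/2$ on $\operatorname{supp}\varphi$, then $\ell(\varphi)\le4\,\ell(h)$.*

*Proof.* Let $\sigma(x)=x/2$. The map $\sigma^{-1}h$ fixes $\operatorname{supp}\varphi$ pointwise, so it commutes with $\varphi$. Hence
$$\varphi=h^{-1}(\sigma\varphi\sigma^{-1})h.$$
Conjugation by $\sigma$ turns an isotopy in $B$ with velocity $u_t(x)$ into an isotopy in $B$ with velocity $\frac12u_t(2x)$. By (1), $\ell(\sigma\varphi\sigma^{-1})\le\frac12\ell(\varphi)$. Therefore $\ell(\varphi)\le2\ell(h)+\frac12\ell(\varphi)$. ∎

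**Lemma 2.** *Let $s\le\frac12$, let $K\subset A$ be compact, and let $\varepsilon>0$. There is $h\in\mathrm{Diff}_0(B)$ with $h(x)=x/2$ on $K$ and $\ell(h)<\varepsilon$.*

*Proof.* **The profile.** Fix a smooth $\beta:\mathbb R\to[0,1]$, supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac13,\frac13]$. The fields
$$v_j(x)=\beta\big(j(|x|-\tfrac32)\big)\,x,\qquad j=1,2,\dots,$$
satisfy $\|v_j\|_{L^2}=O(j^{-1/2})$ and $\|v_j\|_{H^1}=O(j^{1/2})$. By (2) they are bounded in $H^s$. Since they tend to $0$ in $L^2$, they tend weakly to $0$ in $H^s$.

A convex set has the same weak closure and norm closure (Mazur's lemma). So some finite convex combination $v$ of the $v_j$ has $\|v\|_{H^s}<\varepsilon$. It has the form $v(x)=f(|x|)\,x$, where $f$ is smooth, $0\le f\le1$, $\operatorname{supp}f\subset(1,2)$, and $f=1$ near $\frac32$.

The function
$$I(\lambda)=\int_1^2\frac{\lambda f(w)}{1-\lambda f(w)}\,\frac{dw}{w},\qquad 0\le\lambda<1,$$
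is continuous and $I(0)=0$. It tends to $\infty$ as $\lambda\to1$, because $f=1$ on an interval. Choose $\lambda$ with $I(\lambda)=\log2$.

**The wave.** Let $h_t$ be the flow of
$$u_t(x)=-\lambda e^{-t}v(e^tx)=-\lambda f(e^t|x|)\,x,\qquad t\ge0 .$$
On any interval $[0,T]$ this is an isotopy in $B$. By (1), its length is at most $\int_0^\infty e^{-t}\|v\|_{H^s}\,dt<\varepsilon$.

Each $x\in K$ moves along its ray. Put $r(t)=|h_t(x)|$ and $w(t)=e^tr(t)$. Then
$$\dot r/r=-\lambda f(w),\qquad \dot w/w=1-\lambda f(w)\ge1-\lambda>0 .$$
Choose $T$ with $e^{(1-\lambda)T}|x|>2$ for all $x\in K$. Then $w$ increases from $w(0)<1$ to $w(T)>2$. Changing variables from $t$ to $w$ gives
$$\log\frac{r(T)}{r(0)}=-\int_0^T\lambda f(w(t))\,dt=-I(\lambda)=-\log2 .$$
So $h=h_T$ has the required properties. ∎

Taking $K=\operatorname{supp}\varphi$, Lemmas 1 and 2 show that for $s\le\frac12$,
$$\ell(\varphi)=0\quad\text{for every }\varphi\in\mathrm{Diff}_0(A).\tag{3}$$
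It remains to pass to $M$.

**Lemma 3.** *If $\mathcal U$ is an open cover of $M$, then the groups $\mathrm{Diff}_0(U)$, $U\in\mathcal U$, generate $\mathrm{Diff}_0(M)$.*

*Proof.* Let $(\varphi_t)_{0\le t\le T}$ be an isotopy with velocity $u_t$. Choose $U_1,\dots,U_k\in\mathcal U$ and nonnegative $\rho_i\in C_c^\infty(U_i)$ whose sum is $1$ on the support of the isotopy. Choose $\delta>0$ so that the closed $\delta$-neighbourhood of each $\operatorname{supp}\rho_i$ is a compact subset of $U_i$. Subdividing time writes $\varphi_T$ as a product of endpoints of shorter isotopies, so we may assume $T\sup|u|\le\delta$.

Let $\psi^i_t$ be the flow of $(\rho_1+\dots+\rho_i)u_t$, with $\psi_t^0=\mathrm{id}$. These flows move points by at most $\delta$. The isotopy $\varphi_t=\psi^k_t$ is the product of the isotopies $(\psi_t^{i-1})^{-1}\psi_t^i$, $i=1,\dots,k$. The $i$th factor has velocity $(\psi_t^{i-1})^*(\rho_iu_t)$, which is supported within $\delta$ of $\operatorname{supp}\rho_i$. It is therefore an isotopy in $U_i$. ∎

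**Proof of Theorem A(1).** The sets $\kappa(A)$, as $\kappa:\mathbb R^n\to M$ ranges over all charts, cover $M$. By (3), and by (L) applied to the compact set $\kappa(\overline B)$, every element of $\mathrm{Diff}_0(\kappa(A))$ has distance zero from the identity. By Lemma 3, these elements generate $\mathrm{Diff}_0(M)$. ∎

## 3. Positivity

**Proof of Theorem A(2).** By right invariance, it suffices to bound from below the length of isotopies ending at a given $\varphi\ne\mathrm{id}$. Choose a small coordinate ball $U$ with $\varphi(U)\cap U=\emptyset$, and $\rho\in C_c^\infty(U)$ with $\int\rho=1$. For an isotopy with $\varphi_T=\varphi$, put
$$m(t)=\int_{\varphi_t(U)}\rho .$$
Then $m(0)=1$ and $m(T)=0$. The transport formula gives
$$m'(t)=\int_{\varphi_t(U)}\operatorname{div}(\rho u_t).$$

If $s\ge1$, then (L) gives
$$|m'(t)|\le\|\operatorname{div}(\rho u_t)\|_{L^1}\le C\|u_t\|_{H^s}.$$
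If $n=1$ and $s>\frac12$, then $\varphi_t(U)$ is an interval. By the fundamental theorem of calculus, (L), and the Sobolev embedding $H^s(\mathbb R)\subset L^\infty(\mathbb R)$,
$$|m'(t)|\le2\|\rho u_t\|_{L^\infty}\le C\|u_t\|_{H^s}.$$
In both cases $C$ is independent of the isotopy. Integrating in $t$ shows that its length is at least $1/C$. ∎

This completes the proof of Theorem A.

## 4. Supplement: the remaining exponents

The constant in Lemma 1 does not depend on $\varphi$. We may therefore cut $\varphi$ into a bounded number of highly oscillatory pieces and apply the lemma to each. Combined with the splitting and squeezing scheme of [JM1, JM2], this settles all exponents not covered by Theorem A, again without simplicity.

**Theorem B** (Jerrard–Maor). *If $n\ge2$ and $0\le s<1$, then $d_s$ vanishes.*

*Proof.* Since $s<n/2$, Lemma 1 applies. Fix a diffeomorphism $a$ of $\mathbb R$ with $a(r)=e^{-r}$ for $r\le5$. Introduce global coordinates $(r,z)\in\mathbb R\times\mathbb R^{n-1}$ on $\mathbb R^n$ by
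$$x=\big(a(r),\,e^{-r}z/(2n)\big).$$
In these coordinates put
$$Q=(2,3)\times(-1,1)^{n-1},\qquad \Omega=(0,5)\times(-2,2)^{n-1}.$$
Then $\overline\Omega\subset B$, and on $Q$ the map $x\mapsto x/2$ is $(r,z)\mapsto(r+\log2,z)$. For fields supported in $\Omega$, the $L^2$ and $H^1$ norms in (2) may be computed in the coordinates $(r,z)$, up to fixed constants.

**Step 1: reduction to one coordinate.** By Lemma 3 and subdivision of time, $\mathrm{Diff}_0(M)$ is generated by maps that are compactly supported in a chart $\mathbb R^n$ and have the form $\mathrm{id}+g$ there, with $\sup\|Dg\|<1$. The maps $\phi_i=\mathrm{id}+(g_1,\dots,g_i,0,\dots,0)$ are diffeomorphisms, and $\phi_i\phi_{i-1}^{-1}$ changes only the $i$th coordinate.

After an affine change of chart, such a factor changes only the first coordinate and is supported in $(2,3)\times(-1,1)^{n-1}$. Regard these chart coordinates as $(r,z)$. By (L), it suffices to prove $\ell(\varphi)=0$ for
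$$\varphi(r,z)=(r+c(r,z),z),\qquad c\in C_c^\infty(Q),\quad \partial_rc>-1 .$$
Every map of this form lies in $\mathrm{Diff}_0(Q)$, by linear interpolation.

**Step 2: splitting.** Let $0<\varepsilon<1$. Consider the $2^{n-1}$ shifted lattices $P=\varepsilon(b+\mathbb Z^{n-1})$, where $b\in\{0,\frac12\}^{n-1}$. The corresponding sets
$$S=P+(-\varepsilon/3,\varepsilon/3)^{n-1}$$
cover $\mathbb R^{n-1}$. Take a subordinate partition of unity $\rho_i(z)$, $1\le i\le2^{n-1}$, and put
$$\varphi_i(r,z)=\big(r+(\rho_1+\dots+\rho_i)(z)\,c(r,z),\,z\big),\qquad\varphi_0=\mathrm{id}.$$
Then $\varphi$ is the product of the $2^{n-1}$ maps $\varphi_{i-1}^{-1}\varphi_i\in\mathrm{Diff}_0(Q)$. Each is supported in one of the sets $Q_S=Q\cap\{z\in S\}$.

By Lemma 1, it suffices to find for each $S$ a map $h\in\mathrm{Diff}_0(B)$ that equals $(r+\log2,z)$ on $Q_S$ and satisfies $\ell(h)\to0$ as $\varepsilon\to0$.

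Fix $q>1$ with $q(n-2s)>n-1$, and put $\eta=\varepsilon^q$. Let $\gamma(z)=\prod_i\beta(z_i)$, with $\beta$ as in Lemma 2. Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ on $[1,4]\times[-\frac32,\frac32]^{n-1}$.

**Step 3: squeezing.** Let $k$ be the flow at time $\log(\varepsilon/\eta)$ of
$$X=-\chi\sum_{p\in P}\gamma\Big(\frac{z-p}{\varepsilon}\Big)\,(0,z-p).$$
We have $|X|=O(\varepsilon)$ and $|DX|=O(1)$. So (2) gives
$$\ell(k)=O\big(\varepsilon^{1-s}\log(1/\varepsilon)\big)\to0 .$$
If $r\in[1,4]$, $z\in S\cap(-1,1)^{n-1}$, and $p$ is the point of $P$ nearest to $z$, then
$$k(r,z)=\big(r,\;p+(\eta/\varepsilon)(z-p)\big).\tag{4}$$

**Step 4: the wave.** As in Lemma 2, choose $\lambda\in(0,1)$ so that $F(w)=\lambda\beta(w/\eta)$ satisfies $\int_{\mathbb R}F/(1-F)\,dw=\log2$. Let $G$ be the flow from time $1$ to time $5$ of
$$Y_t=\chi\,F(r-t)\sum_{p\in P}\gamma\Big(\frac{z-p}{\eta}\Big)\,\partial_r .$$
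We have $|Y_t|=O(1)$ and $|DY_t|=O(1/\eta)$, and the support of $Y_t$ has volume $O(\varepsilon^{1-n}\eta^n)$. By (2) and the choice of $q$,
$$\ell(G)=O\big(\varepsilon^{(1-n)/2}\eta^{n/2-s}\big)\to0 .$$

Consider a trajectory starting in $k(Q_S)$. Its coordinate $z$ is constant, and by (4) the sum in $Y_t$ equals $1$ along it. As long as $r\le4$, the variable $w=r-t$ satisfies
$$\dot r=F(w),\qquad \dot w=-(1-F(w))<0.$$
Thus $r$ increases by at most $\int F/(1-F)\,dw=\log2$, and so stays in $(2,4)$. It follows that $w(1)>1$ and $w(5)<-1$. Hence $w$ crosses all of $\operatorname{supp}F$, and $r$ increases by exactly $\log2$.

By (4), the map $h=k^{-1}Gk$ equals $(r+\log2,z)$ on $Q_S$. Finally, $\ell(h)\le2\ell(k)+\ell(G)\to0$. ∎

## References

[Ba] A. Banyaga, *The Structure of Classical Diffeomorphism Groups*, Kluwer, 1997.

[BBHM] M. Bauer, M. Bruveris, P. Harms, P. W. Michor, Geodesic distance for right invariant Sobolev metrics of fractional order on the diffeomorphism group, *Ann. Global Anal. Geom.* 44 (2013), 5–21. arXiv:1105.0327.

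[BBM] M. Bauer, M. Bruveris, P. W. Michor, Geodesic distance for right invariant Sobolev metrics of fractional order on the diffeomorphism group. II, *Ann. Global Anal. Geom.* 44 (2013). arXiv:1211.7254.

[BHP] M. Bauer, P. Harms, S. C. Preston, Vanishing distance phenomena and the geometric approach to SQG, *Arch. Ration. Mech. Anal.* 235 (2020), 1445–1466. arXiv:1805.04401.

[BKP] M. Bauer, B. Kolev, S. C. Preston, Geometric investigations of a vorticity model equation, *J. Differential Equations* 260 (2016). arXiv:1504.08029.

[BM] M. Bauer, C. Maor, Can we run to infinity? The diameter of the diffeomorphism group with respect to right-invariant Sobolev metrics, *Calc. Var. Partial Differential Equations* 60 (2021). arXiv:1910.04834.

[EP] Y. Eliashberg, L. Polterovich, Bi-invariant metrics on the group of Hamiltonian diffeomorphisms, *Internat. J. Math.* 4 (1993).

[JM1] R. L. Jerrard, C. Maor, Vanishing geodesic distance for right-invariant Sobolev metrics on diffeomorphism groups, *Ann. Global Anal. Geom.* 55 (2019). arXiv:1805.01410.

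[JM2] R. L. Jerrard, C. Maor, Geodesic distance for right-invariant metrics on diffeomorphism groups: critical Sobolev exponents, *Ann. Global Anal. Geom.* 56 (2019). arXiv:1901.04121.

[MM] P. W. Michor, D. Mumford, Vanishing geodesic distance on spaces of submanifolds and diffeomorphisms, *Doc. Math.* 10 (2005), 217–245.

[Sh] E. Shelukhin, The Hofer norm of a contactomorphism, *J. Symplectic Geom.* 15 (2017).

[Tr] H. Triebel, *Theory of Function Spaces II*, Birkhäuser, 1992.
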